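\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\i{\mathrm{i}}
\def\e{\mathrm{e}}
\newcommand{\B}{\mathcal{B}}
\newtheorem{result}{Result}

\begin{document}

\title{Superoscillatory Driving of Quantum Systems to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bandlimited force can superoscillate at a resonance frequency that is missing from its spectrum. At first order in perturbation theory, and exactly for the harmonic oscillator, the resulting excitation is known to be cancelled by the large lobes that surround the superoscillations. Here, we determine what the lobes can do in the full dynamics. For every $n$-level system and every frequency band, however narrow or far from resonance, a correction of arbitrarily small amplitude within the band makes the two lobes act exactly as any two prescribed elements of the dynamical group, up to phases. In particular, the lobes can be made to do nothing, so that the system keeps the whole effect of the superoscillations. For every confining polynomial potential of degree at least four and every bandlimit, we prove the same with arbitrary unitary operators as targets, to arbitrary accuracy. No non-resonance or genericity assumption is needed. We conclude that, among polynomial oscillators, only the harmonic one can be protected from lasting excitation by a bandlimit.
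\end{abstract}

\section{Introduction}

A function made only of low frequencies can imitate a high frequency for as long as one likes \cite{berry,kempf00}. Such a superoscillating stretch is flanked by lobes whose size grows exponentially with its length \cite{ferreira}. If the function is used as a driving force, the driven system is exposed to the lobes as well, and its final state depends on them.

Kempf and Prain \cite{KP} distinguished two possible outcomes. In case (A) the system ultimately responds to the Fourier spectrum of the force, and ends up unexcited. In case (B) it retains the effect of the superoscillations, as it would that of a true resonant pulse. Their main result is that resonant superoscillations excite a system temporarily, after which case (A) prevails. They showed this at first order for discrete levels, and exactly for the harmonic oscillator. They suggested that dissipation or nonlinearity could lead to case (B), gave a classical perturbative argument for the quartic oscillator when the bandlimit exceeds a third of its frequency, and left the quantum problem open. The cancellation in case (A) has a simple cause \cite{four}: at the resonance frequency, the Fourier amplitude of the lobes is minus that of the superoscillating stretch.

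Particular nonlinear systems are known to escape this cancellation. Multiphoton resonances are a classical subject \cite{shirley}. Baranov, Vinogradov and Lisyansky \cite{baranov} found numerically that a superoscillating pulse can invert a two-level atom; their pulse has harmonics up to $0.9$ times the resonance frequency and a Gaussian envelope, so it is not strictly bandlimited. Transitions in superoscillatory field states were studied in \cite{ber}, and inversion by two detuned pulses in \cite{bracht}. General theorems are available from control theory, both for $n$ levels \cite{JS} and, under non-resonance conditions, for infinitely many \cite{BCCS}. These use forces that are switched on and off at finite times, which a bandlimited force never is. As far as we know, it has not been determined which evolutions a strictly bandlimited force can produce over the whole time axis.

In this paper we answer that question for all $n$-level systems and all polynomial oscillators. For a concrete example, take a two-level atom of frequency $\omega$, a resonant pulse that inverts it, and the bandlimit $\Omega=10^{-6}\omega$. We will show that there are two $\Omega$-bandlimited forces that reproduce this pulse on a time window as closely as we wish. Under both, the atom enters the window exactly in its ground state and performs the Rabi flop. Under the first it ends exactly in the ground state, and under the second exactly in the excited state. The two forces can be chosen to differ by as little as we like at all times. Thus (A) and (B) both occur in the same closed system.

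In Sec.~\ref{S:con} we construct the forces that we need. In Sec.~\ref{S:main} we state and derive the two results, first for $n$ levels and then for anharmonic oscillators. Sec.~\ref{S:epi} shows in which regime the perturbative conclusion survives, and Sec.~\ref{S:out} lists open problems.

\section{Construction of superoscillating drives}\label{S:con}

We write $f(t)=\int d\nu\,\tilde f(\nu)\e^{-\i\nu t}$. A \emph{band} is any nonempty open set $B\subset\mathbb R$ with $B=-B$, for example $(-\Omega,\Omega)$. Let $\B$ be the space of real functions whose transform is smooth and compactly supported in $B$. These are Schwartz functions, and $\B$ is invariant under the delays $f^\tau(t)=f(t-\tau)$. We put
\[
\B_\eta=\{f\in\B:\ \|f\|_\infty<\eta\}.
\]

We use the existence of superoscillations in the following standard form: on any window $[t_-,t_+]$, every real continuous function is a uniform limit of elements of $\B$. Indeed, if a measure $\mu$ on the window annihilates $\B$, the entire function $\int\e^{-\i\nu t}d\mu(t)$ vanishes on $B$. Hence $\mu=0$, and the Hahn--Banach theorem gives the claim.

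Our Hamiltonians are
\begin{equation}
H(t)=H_0+J(t)V,
\end{equation}
where $H_0$ has a basis of eigenstates $|a\rangle$ with energies $E_a$. In the interaction picture, with $V(t)=\e^{\i H_0t}V\e^{-\i H_0t}$, the propagator obeys $\i\partial_tU_J(t,s)=J(t)V(t)U_J(t,s)$. For a dense set of states $\psi$ we will have
\begin{equation}\label{E:basic}
\sup_{t,s}\|V(t)U_J(t,s)\psi\|\le C,
\end{equation}
with $C$ depending only on $\psi$ and on a bound for $\|J\|_1$. This is obvious for $n$ levels and is checked for oscillators in Sec.~\ref{S:osc}. Both time derivatives of $U_J(t,s)\psi$ are then bounded by $C|J|$. So $U_J$ and its inverse have strong limits at infinite times, and these are unitary. The total effect of the drive is
\[
S[J]=U_J(\infty,-\infty).
\]
Duhamel's formula and \eqref{E:basic} also give
\begin{equation}\label{E:cont}
\|(U_J(t,s)-U_{J'}(t,s))\psi\|\le C\int_s^t|J-J'|,\qquad -\infty\le s\le t\le\infty .
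\end{equation}

Bandlimited pulses always overlap, but they can be composed in a limit. By Dirichlet's approximation theorem there is a sequence of \emph{recurrence times} $\tau\to\infty$ with $\e^{\i H_0\tau}\to1$ strongly. For $F,P_1,\dots,P_r\in\B$ and distinct nonzero integers $n_j$, put $J=F+\sum_jP_j^{n_j\tau}$. Along the recurrence times,
\begin{equation}\label{E:comp}
\begin{aligned}
U_J(t_-,-\infty)&\to U_F(t_-,-\infty)\prod_{n_j<0}S[P_j],\\
U_J(t_+,t_-)&\to U_F(t_+,t_-),\\
U_J(\infty,t_+)&\to\Big(\prod_{n_j>0}S[P_j]\Big)U_F(\infty,t_+),
\end{aligned}
\end{equation}
strongly, with later pulses standing to the left. To see this, cut the time axis midway between successive pulses. On each piece the other pulses tend to zero in $L^1$, so \eqref{E:cont} removes them. A delay by $n_j\tau$ conjugates the propagator by $\e^{\i H_0n_j\tau}\to1$, and multiplication of unitaries is strongly continuous. For $n$ levels the convergence is uniform when the $P_j$ range over a bounded set in a finite-dimensional space. If all $P_j\in\B_\eta$, then $J-F\in\B_\eta$ for large $\tau$.

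Taking $F=0$, we see that
\begin{equation}\label{E:G}
G=\text{strong closure of }\{S[J]:J\in\B_\eta\}\text{ in the unitary group}
\end{equation}
is closed under multiplication. It is also invariant under conjugation by $\e^{\i H_0t}$. We will twice use the fact that a nonempty closed subsemigroup of a compact group is a subgroup.

\section{Driving a quantum system to all orders}\label{S:main}

In this section we show that the action of the lobes can be prescribed at will.

For an $n$-level system, the real Lie algebra generated by $\i H_0$ and $\i V$ is the direct sum of its centre and a semisimple algebra $\mathfrak k$. The connected group $K$ with Lie algebra $\mathfrak k$ is compact, and generically it is $SU(n)$. The central part of $H_0$ drops out of $U_J$. The central part of $V$ only contributes a phase on each irreducible invariant subspace; for $K=SU(n)$ this is an overall phase. We discard both central parts. Then $\i H_0$ and $\i V$ generate $\mathfrak k$, and $U_J(t,s)\in K$ for every drive, bandlimited or not.

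\begin{result}\label{R1}
Consider any $n$-level system and any band $B$. For every $F\in\B$, every window $[t_-,t_+]$, every $\eta>0$ and all $g_\pm\in K$, there is $J\in\B$ with $\|J-F\|_\infty<\eta$ and
\begin{equation}\label{E:target}
U_J(t_-,-\infty)=g_-,\qquad U_J(\infty,t_+)=g_+ .
\end{equation}
The second condition may be replaced by $S[J]=g_+$.
\end{result}

\begin{result}\label{R2}
Let $H_0=\frac12p^2+W(q)$ and $V=q$ on $L^2(\mathbb R)$, where $W$ is any real polynomial of even degree at least four with positive leading coefficient. Let $B=(-\Omega,\Omega)$ with any $\Omega>0$. For every $F\in\B$, every window, every $\eta>0$ and all unitary operators $g_\pm$, there is a sequence of drives $J\in\B$ with $\|J-F\|_\infty<\eta$ along which \eqref{E:target} holds as a strong limit. The second condition may be replaced by $S[J]\to g_+$.
\end{result}

The sets of targets cannot be enlarged. Nor can the limit in Result~\ref{R2} be replaced by equality, since we will see that every drive maps states of finite mean energy to states of finite mean energy.

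\subsection{Steering an $n$-level quantum system}\label{S:levels}

The plan is to find one bandlimited drive at which $J\mapsto S[J]$ has a surjective derivative, and then to compose pulses. Working around such a nonsingular control is a familiar device \cite{coron}. The new point is that superoscillations provide one inside any band. We use the theorem of Jurdjevic and Sussmann \cite{JS}: if $K$ is compact and connected and $\i H_0,\i V$ generate its Lie algebra, then every element of $K$ is the Schr\"odinger propagator of some piecewise constant drive over some finite time. We may assume that $d=\dim K>0$.

For any locally integrable drive $u$, define a linear map $L_u:\B\to\mathfrak k$ by
\begin{equation}
L_uh=\int dt\,h(t)Q_u(t),\qquad Q_u(t)=U_u(0,t)\,\i V(t)\,U_u(t,0).
\end{equation}
Here $Q_u$ is $\i V$ in the Heisenberg picture, so $\|Q_u(t)\|=\|V\|$. For $J,h\in\B$,
\begin{equation}\label{E:der}
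\frac{d}{d\epsilon}S[J+\epsilon h]\Big|_{\epsilon=0}=-U_J(\infty,0)\,(L_Jh)\,U_J(0,-\infty).
\end{equation}
We call $u$ \emph{regular} if $L_u$ maps $\B$ onto $\mathfrak k$.

\paragraph{No direction is missed by all drives.}
Let $\mathfrak r$ be the span of the elements $g^{-1}(L_vh)g$, over all $g\in K$, all locally integrable $v$ and all $h\in\B$. It is an ideal. We claim that $\mathfrak r=\mathfrak k$. Let $\pi:\mathfrak k\to\mathfrak k/\mathfrak r$ be the quotient map. Take $v=\epsilon/\delta$ on $[0,\delta]$ and zero elsewhere. Differentiating $\pi L_vh=0$ at $\epsilon=0$ and then letting $\delta\to0$ gives
\[
\int_0^\infty dt\,h(t)\,\pi[\i V,\i V(t)]=0\qquad(h\in\B).
\]
Now $\pi[\i V,\i V(t)]=\sum_\omega c_\omega\e^{\i\omega t}$ is a finite sum. Using complex combinations of such $h$, with spectra avoiding the frequencies $\omega$, we find that the rational function $\sum_\omega c_\omega/(\nu-\omega)$ vanishes on an open set. Hence all $c_\omega=0$. The derivative at $t=0$ then gives $\pi[\i V,[\i H_0,\i V]]=0$.

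The quotient is a compact semisimple algebra, so $\mathrm{ad}\,\pi(\i V)$ is antisymmetric for an invariant inner product and has the same kernel as its square. Thus $\pi[\i H_0,\i V]=0$. The two generators of the quotient commute. Being both abelian and semisimple, the quotient is zero.

\paragraph{A regular drive exists.}
Choose $g_j,v_j,h_j$ such that $g_j^{-1}(L_{v_j}h_j)g_j$, $j=1,\dots,d$, is a basis of $\mathfrak k$. Given $T$, build a drive $u$ from copies of the restrictions of the $v_j$ to $[-T,T]$, centred at successive times $\tau_j>0$. Before each copy insert a steering segment, chosen by \cite{JS} so that the Schr\"odinger propagator from $0$ to $\tau_j$ is $g_j$. Put $u=0$ elsewhere. Then $Q_u(\tau_j+t)=g_j^{-1}Q_{v_j}(t)g_j$ for $|t|\le T$, and therefore
\[
\|L_uh_j^{\tau_j}-g_j^{-1}(L_{v_j}h_j)g_j\|\le2\|V\|\int_{|t|>T}|h_j| .
\]
For large $T$ the $L_uh_j^{\tau_j}$ form a basis. We fix such a $u$ and rename $h_j^{\tau_j}$ as $h_j$.

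\paragraph{A regular drive can be bandlimited and weak.}
By Sec.~\ref{S:con} there are $R_l\in\B$ converging to $u$ in $L^1$ on every bounded interval. Then $Q_{R_l}(t)\to Q_u(t)$ for every $t$. However large the lobes of $R_l$ become, $\|Q_{R_l}(t)\|$ stays equal to $\|V\|$. Dominated convergence gives $L_{R_l}h_j\to L_uh_j$, so some $R=R_l$ is regular, with the same $h_j$.

Since $R$ is integrable, the Dyson series shows that $\det(L_{\lambda R}h_1,\dots,L_{\lambda R}h_d)$ is an entire function of $\lambda$. It is nonzero at $\lambda=1$, and hence at some real $\lambda$ so small that $\lambda R\in\B_\eta$. Put
\[
R_x=\lambda R+\sum_jx_jh_j .
\]
By \eqref{E:der} and the inverse function theorem, there is an open ball $D\subset\mathbb R^d$ on which $R_x\in\B_\eta$ and $x\mapsto S[R_x]$ is a diffeomorphism onto an open set $O\subset K$.

\paragraph{Reaching the targets exactly.}
The set $G$ of \eqref{E:G} is a closed subsemigroup of $K$, hence a subgroup. It contains $O$ and $K$ is connected, so $G=K$. For any $g\in K$, the open set $O^{-1}g$ therefore contains some $S[P]$ with $P\in\B_\eta$. In other words, $g=S[R_x]S[P]$ for some $x\in D$.

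Consequently we can choose $P_\pm\in\B_\eta$ so that
\[
\Psi(x,y)=\big(U_F(t_-,-\infty)S[R_x]S[P_-],\ S[R_y]S[P_+]U_F(\infty,t_+)\big)
\]
equals $(g_-,g_+)$ at a point $z_0\in D\times D$. The map $\Psi$ is a diffeomorphism onto an open subset of $K\times K$. Now consider the drives
\begin{equation}
J=F+P_-^{-2\tau}+R_x^{-\tau}+P_+^{\tau}+R_y^{2\tau}\ \in\B,
\end{equation}
and let $\Psi_\tau(x,y)=(U_J(t_-,-\infty),U_J(\infty,t_+))$. By \eqref{E:comp}, the continuous maps $\Psi_\tau$ converge to $\Psi$ uniformly on a small closed ball around $z_0$. For a large recurrence time, $\|J-F\|_\infty<\eta$ throughout this ball, and
\[
z\mapsto z_0+z-\Psi^{-1}(\Psi_\tau(z))
\]
maps the ball into itself. By Brouwer's theorem it has a fixed point, at which $\Psi_\tau(z)=(g_-,g_+)$.

To prescribe $S[J]$ instead, replace the second component of $\Psi$ by the product $S[R_y]S[P_+]S[F]S[R_x]S[P_-]$, and choose $P_+$ accordingly. The first component determines $x$ and the second then determines $y$, so $\Psi$ is again a diffeomorphism and the argument is unchanged. This proves Result~\ref{R1}.

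\subsection{Forced anharmonic oscillator}\label{S:osc}

The preceding argument relies on compactness, and its conclusion is false for the harmonic oscillator. We therefore need to see how anharmonicity enters. We will show that every order of perturbation theory can be isolated and amplified, that each pair of neighbouring levels is coupled at some order within the band, and that these couplings generate all unitaries.

Shift $W$ so that $W\ge1$. We use the following standard facts about these potentials.
\begin{enumerate}
\item[(a)] The spectrum is simple. The real eigenfunction $\psi_a$ has $a$ zeros, and the zeros of $\psi_a$ and $\psi_{a+1}$ interlace.
\item[(b)] The norms $\|H_0^j\psi\|$, $j\ge0$, define the Schwartz space $\mathcal S$, on which $q$ acts continuously. Since $q$ has relative bound zero with respect to $H_0$, a smooth drive has a unitary propagator preserving the domain of $H_0$ \cite{RS}.
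\item[(c)] As $x\to\pm\infty$, $\psi_a(x)$ is asymptotic to a nonzero multiple of $W^{-1/4}\exp(-|\int^x\sqrt{2(W-E_a)}|)$ \cite{olver}. Because $W^{-1/2}$ is integrable at infinity, every ratio $\psi_a/\psi_b$ has finite nonzero limits at $\pm\infty$.
\item[(d)] The Bohr--Sommerfeld rule $I(E_a)=\pi(a+\frac12)+o(1)$ holds as $a\to\infty$, where $I(E)=\int_{W<E}\sqrt{2(E-W)}\,dx$ \cite{fedoryuk}. Since $I'(E)=O(E^{1/\deg W-1/2})\to0$, the gaps $\gamma_a=E_{a+1}-E_a$ tend to infinity.
\end{enumerate}

Along the motion, $|d\langle H_0\rangle/dt|=|J\langle p\rangle|\le|J|\sqrt{2\langle H_0\rangle}$. Hence $\sqrt{\langle H_0\rangle}$ changes by at most $\|J\|_1/\sqrt2$. Together with $q^2\le\mathrm{const}\cdot H_0$, this gives \eqref{E:basic} on the domain of $H_0$, and also the remark on mean energies made after Result~\ref{R2}. Our goal is to show that $G$ is the whole unitary group.

\subsubsection{Isolating one order of perturbation theory}

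By (b), $\|q(t_k)\cdots q(t_1)\psi\|$ is bounded uniformly in the times for $\psi\in\mathcal S$. Iterating $U_J(\infty,s)\psi=\psi-\i\int_s^\infty dt\,J(t)U_J(\infty,t)q(t)\psi$ therefore gives, for every $k$,
\begin{equation}\label{E:dyson}
S[\epsilon J]\psi=\sum_{j=0}^k\frac{\epsilon^j}{j!}S_j[J,\dots,J]\psi+O(\epsilon^{k+1}),
\end{equation}
where, with $\mathcal T$ denoting time ordering,
\[
S_j[f_1,\dots,f_j]=(-\i)^j\int d^jt\,f_1(t_1)\cdots f_j(t_j)\,\mathcal T\,q(t_1)\cdots q(t_j).
\]
We do not need the series to converge. Integrating first over a common shift of all the times gives the selection rule
\begin{equation}\label{E:sel}
\langle a|S_j[f_1,\dots,f_j]|b\rangle=0\quad\text{unless}\quad E_a-E_b\in\operatorname{supp}\tilde f_1+\dots+\operatorname{supp}\tilde f_j .
\end{equation}

Let $\mathcal A$ be the algebra of infinite matrices with only finitely many nonzero off-diagonal entries. By (d), only finitely many pairs $a\ne b$ have $|E_a-E_b|\le j\Omega$. So for bandlimited arguments every $S_j$ lies in $\mathcal A$. The formal logarithm of \eqref{E:dyson}, which is the Magnus series $\sum_k\epsilon^kX_k[J]$, then also has coefficients in $\mathcal A$. They are anti-Hermitian because $S[\epsilon J]$ is unitary.

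An anti-Hermitian $X\in\mathcal A$ consists of a finite block and a diagonal part. Thus $\e^{tX}$ lies in a group $C_N=U(N)\times\prod_{a\ge N}U(1)$, which is compact in the strong topology. Let $\mathfrak l$ be the set of such $X$ with $\e^{tX}\in G$ for all $t\ge0$. Since $G\cap C_N$ is a closed subsemigroup of $C_N$, it is a group, and negative $t$ are allowed too. The product formulas for sums and commutators hold in $C_N$, as the diagonal parts commute. Hence $\mathfrak l$ is a real Lie algebra.

We claim that $X_k[J]\in\mathfrak l$ for all $k$ and all $J\in\B$. Suppose this is known for the lower orders, and put
\[
A_\epsilon=\exp\Big(-\sum_{j<k}\epsilon^jX_j\Big)S[\epsilon J],\qquad M_\epsilon=\exp(\epsilon^kX_k).
\]
For small $\epsilon$ we have $A_\epsilon\in G$. For every large $N$, the span $\mathcal H_N$ of the first $N$ levels is invariant under $X_1,\dots,X_k$. By \eqref{E:dyson}, the restriction of $A_\epsilon-M_\epsilon$ to $\mathcal H_N$ has norm $O(\epsilon^{k+1})$. In the identity
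\[
A_\epsilon^r-M_\epsilon^r=\sum_{l=0}^{r-1}A_\epsilon^{r-1-l}(A_\epsilon-M_\epsilon)M_\epsilon^l
\]
the factors $M_\epsilon^l$ preserve $\mathcal H_N$, so the left side is $O(r\epsilon^{k+1})$ on $\mathcal H_N$. With $r=\lfloor t/\epsilon^k\rfloor$ and $\epsilon\downarrow0$, we obtain $A_\epsilon^r\to\e^{tX_k}$ strongly. This proves the claim.

Let $\mathfrak a=\mathfrak l+\i\mathfrak l$. This complex Lie algebra is closed under adjoints. It contains the coefficient $X_k[f_1,\dots,f_k]$ of $\epsilon_1\cdots\epsilon_k$ in $X_k[\sum_j\epsilon_jf_j]$, first for $f_j\in\B$ and then, by multilinearity, for $f_j\in\B+\i\B$.

Choose the $f_j$ to contain only positive frequencies. The difference between $X_k[f_1,\dots,f_k]$ and $S_k[f_1,\dots,f_k]$ is a linear combination of products of at least two lower $S_j$. By \eqref{E:sel}, each factor raises the level by at least one. Therefore
\begin{equation}\label{E:XS}
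\langle m+1|X_k[f_1,\dots,f_k]|m\rangle=\langle m+1|S_k[f_1,\dots,f_k]|m\rangle .
\end{equation}

\subsubsection{A criterion for multiphoton coupling}

Fix $m$ and write $\gamma=\gamma_m$. We must show that \eqref{E:XS} can be nonzero, which requires an order $k>\gamma/\Omega$. The amplitude is a sum of many terms of both signs, and for the harmonic oscillator they cancel at every order $k\ge2$. To exclude this, let $\Pi$ project onto the levels $0,\dots,m$ and define
\begin{equation}\label{E:rho}
\rho(\lambda)=\langle m+1|\,\e^{\lambda q}\,\Pi\,(\Pi\e^{\lambda q}\Pi)^{-1}|m\rangle,\qquad\lambda\in\mathbb R .
\end{equation}
The inverse is taken on the range of $\Pi$, where the matrix is positive definite. By (c), $\rho$ is real analytic on $\mathbb R$. We will prove:
\begin{quote}
If $k\ge2$, $k>\gamma/\Omega$ and $\rho^{(k)}(0)\ne0$, then \eqref{E:XS} is nonzero for some $f_j$ with spectra in $(0,\Omega)$.
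\end{quote}

Take the spectra in an interval around $\gamma/k$, so short that it lies in $(0,\Omega)$ and that sums of fewer than $k$ of its frequencies stay in a compact subset of $(0,\gamma)$. There the resolvent $\mathcal R(z)=(E_m+z-H_0)^{-1}$ is regular. In each time ordering, each of the first $k-1$ time integrations produces a resolvent, the boundary term at $-\infty$ vanishing by the Riemann--Lebesgue lemma. The last integration conserves energy. So \eqref{E:XS} equals
\[
-2\pi\i\int d^k\nu\,\tilde f_1(\nu_1)\cdots\tilde f_k(\nu_k)\,\delta\Big(\gamma-\sum_j\nu_j\Big)\mathcal M(\nu),
\]
where
\[
\mathcal M(\nu)=\sum_\sigma\langle m+1|q\,\mathcal R(z_{k-1})\,q\cdots\mathcal R(z_1)\,q|m\rangle,\qquad z_j=\nu_{\sigma(1)}+\dots+\nu_{\sigma(j)},
\]
and $\sigma$ runs over the permutations of $1,\dots,k$. Suppose this vanishes for all such $f_j$. Then $\mathcal M$ vanishes on a real open piece of the hyperplane $\sum_j\nu_j=\gamma$. By analyticity it vanishes on the whole tube $\{\sum_j\nu_j=\gamma,\ \operatorname{Re}\nu_j>0\}$.

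For $0<\operatorname{Re}z<\gamma$ we have
\[
\mathcal R(z)=\int ds\,\e^{zs}\Gamma(s),\qquad
\Gamma(s)=\begin{cases}\e^{-s(H_0-E_m)}\Pi,&s<0,\\ \e^{-s(H_0-E_m)}(\Pi-1),&s>0.\end{cases}
\]
In each of the norms of (b), $\Gamma(s)$ is bounded by $\min(1,\e^{-\gamma s})$. The integrals that follow therefore converge absolutely. In the term $\sigma$, set $s_j=t_{\sigma(j+1)}-t_{\sigma(j)}$ with $t_k=0$. The Jacobian has modulus one, and summation by parts gives $\sum_jz_js_j=\gamma t_{\sigma(k)}-\sum_j\nu_jt_j$. Hence
\begin{align*}
\mathcal M(\nu)&=\int dt_1\cdots dt_{k-1}\,\e^{-\sum_{j<k}\nu_jt_j}\,\Phi(t),\\
\Phi(t)&=\sum_\sigma\e^{\gamma t_{\sigma(k)}}\langle m+1|q\,\Gamma(s_{k-1})\,q\cdots\Gamma(s_1)\,q|m\rangle .
\end{align*}
Varying the imaginary parts of $\nu_1,\dots,\nu_{k-1}$, uniqueness of the Fourier transform gives $\Phi=0$ almost everywhere.

The function $\Phi$ is continuous in the sector $t_1<\dots<t_{k-1}<0$, so it vanishes there. Let $t\to0$ in this sector. Then $\Gamma(s_j)$ tends strongly on $\mathcal S$ to $\Pi-1$ if $\sigma(j+1)>\sigma(j)$, and to $\Pi$ otherwise. Multiply out these factors. The projectors in a given term divide the $k$ operators $q$ into blocks of lengths $k_1,\dots,k_r\ge1$. This term has sign $(-1)^{k-r}$. It occurs once for every permutation that increases on each block, that is, $k!/(k_1!\cdots k_r!)$ times. Thus
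\begin{equation}\label{E:blocks}
0=k!\sum_r(-1)^{k-r}\sum_{k_1+\dots+k_r=k}\Big\langle m+1\Big|\frac{q^{k_r}}{k_r!}\,\Pi\cdots\Pi\,\frac{q^{k_1}}{k_1!}\Big|m\Big\rangle .
\end{equation}
Expanding the inverse in \eqref{E:rho} as a geometric series in $\Pi(\e^{\lambda q}-1)\Pi$ shows that the right side of \eqref{E:blocks} is $(-1)^{k-1}\rho^{(k)}(0)$. This proves the criterion.

\subsubsection{Anharmonicity prevents the cancellation}

We now show that $\rho$ is bounded and not constant. It is then not a polynomial, so $\rho^{(k)}(0)\ne0$ for infinitely many $k$, and the criterion applies for every $\Omega$.

First, $\rho'(0)=\langle m+1|q|m\rangle$. Take $\psi_m$ and $\psi_{m+1}$ positive near $+\infty$, and write $\mathrm{Wr}(f,g)=fg'-f'g$. By interlacing, $w=\mathrm{Wr}(\psi_m,\psi_{m+1})$ is positive at every zero of $\psi_m\psi_{m+1}$. These are its only critical points, since $w'=-2\gamma\psi_m\psi_{m+1}$, and $w$ tends to zero at infinity. So $w>0$. From $[H_0,q]=-\partial_x$ we get $2\gamma\rho'(0)=\int w>0$.

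For boundedness we use the Darboux transformations of Crum \cite{crum}, with a zero-counting argument from the theory of total positivity \cite{karlin}. Call a sequence of real functions $\phi_0,\phi_1,\dots$ \emph{admissible} if
\begin{enumerate}
\item[(i)] they solve a Schr\"odinger equation with one smooth potential, at energies $e_0<e_1<\cdots$;
\item[(ii)] $\phi_j$ has at most $j$ zeros;
\item[(iii)] every $\mathrm{Wr}(\phi_l,\phi_j)$ tends to zero at $\pm\infty$;
\item[(iv)] every $\phi_j/\phi_l$ has finite nonzero limits at $\pm\infty$.
\end{enumerate}
The $\psi_j$ are admissible by (a)--(c). Put $\mathcal Df=\phi_0(f/\phi_0)'$. We check that $\mathcal D\phi_1,\mathcal D\phi_2,\dots$ is again admissible. Property (i) is Darboux's identity; the potential changes by $-(\log\phi_0)''$. For the others, write
\[
\mathcal D\phi_j=w_j/\phi_0,\qquad w_j=\mathrm{Wr}(\phi_0,\phi_j),\qquad w_j'=-2(e_j-e_0)\phi_0\phi_j .
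\]
Since $w_j$ vanishes at both infinities, Rolle's theorem leaves it at most $j-1$ finite zeros. This is (ii). Property (iii) follows from
\[
\mathrm{Wr}(\mathcal D\phi_l,\mathcal D\phi_j)=2(e_l-e_0)\,w_j\frac{\phi_l}{\phi_0}-2(e_j-e_0)\,w_l\frac{\phi_j}{\phi_0},
\]
and (iv) from l'H\^opital's rule applied to $w_j/w_l$.

Apply this transformation $m$ times, starting from the $\psi_j$. The composite operator annihilates $\psi_0,\dots,\psi_{m-1}$. It sends $\psi_m,\psi_{m+1}$ to the first two members $\chi_0,\chi_1$ of an admissible sequence. Thus $\chi_0$ has no zeros and $\chi_1/\chi_0$ is bounded. By Rolle's theorem, each step lowers the number of distinct zeros of a function by at most one. In particular, a combination of eigenfunctions whose highest level is $j$ has at most $j$ zeros, as one sees after $j$ steps.

Now fix $\lambda$, and put $\xi_j=\psi_j$ for $j<m$ and $\xi_m=\psi_{m+1}-\rho(\lambda)\psi_m$. By \eqref{E:rho}, the function $\e^{\lambda q}(\Pi\e^{\lambda q}\Pi)^{-1}\psi_m$ is orthogonal to all the $\xi_j$. Using Andr\'eief's identity, with indices from $0$ to $m$,
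\[
0=\det\langle\xi_j|\e^{\lambda q}|\psi_l\rangle=\int_{x_0<\dots<x_m}d^{m+1}x\;\det[\xi_j(x_l)]\,\det[\psi_j(x_l)]\;\e^{\lambda\sum_lx_l}.
\]
The second determinant in the integrand never vanishes, by the zero count just given. The domain is connected, so the first must vanish somewhere. Hence a nontrivial combination of the $\xi_j$ has $m+1$ distinct zeros, and by the zero count it must involve $\xi_m$. After $m$ Darboux steps we find that $\chi_1-\rho(\lambda)\chi_0$ has a zero. Therefore
\begin{equation}
|\rho(\lambda)|\le\sup_x|\chi_1(x)/\chi_0(x)|<\infty\qquad\text{for all }\lambda\in\mathbb R .
\end{equation}

\subsubsection{Separating the transitions}

Say that a matrix $Z$ has frequency $\omega$ if $Z_{ab}=0$ unless $E_a-E_b=\omega$. For $\omega\ne0$ it then has finitely many nonzero entries, at most one in each row and column. An element of $\mathfrak a$ is a finite sum of components of distinct frequencies. Each component lies in $\mathfrak a$, because $\mathfrak a$ is invariant under conjugation by $\e^{\i H_0t}$. We have therefore shown that for every $m$ there is
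\[
Y_m\in\mathfrak a\quad\text{of frequency }\gamma_m,\quad\text{with }(Y_m)_{m+1,m}=1 .
\]
Other pairs of levels may share this frequency, so we still have to extract the individual matrices $\mathsf e_{ab}=|a\rangle\langle b|$.

Suppose $Z\in\mathfrak a$ has positive frequency, and its last nonzero row is row $n$, with its entry in column $b$. The rows of $ZY_n$ beyond $n$ vanish. For $a>n\ge c$, the equality $E_a-E_c=\gamma_n$ forces $a=n+1$ and $c=n$. So the last nonzero row of $[Y_n,Z]$ is row $n+1$, again with its entry in column $b$. Starting from $Y_0$, we obtain a fixed level $b$ and, for all large $n$, an element $Z_n\in\mathfrak a$ of frequency $E_n-E_b$ with $(Z_n)_{nb}\ne0$.

Fix a large $n_1$ with $E_{n_1}-E_b>E_b-E_0$, so that row $b$ of $Z_{n_1}$ is zero. Then $\Delta=[Z_{n_1}^\dagger,Z_{n_1}]\in\mathfrak a$ is diagonal, is supported on a finite set $\Lambda$ of levels, and has $\Delta_{bb}>0$. For large $n$, keep only those entries $(a,c)$ of $Z_n$ for which $\Delta_{aa}-\Delta_{cc}=-\Delta_{bb}$. The result is a polynomial in $\mathrm{ad}\,\Delta$ applied to $Z_n$, so it lies in $\mathfrak a$. The entry $(n,b)$ is kept.

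Any entry that is kept has $a\in\Lambda$ or $c\in\Lambda$. The first is impossible for large $n$, since $E_a-E_c=E_n-E_b$. In the second case $|E_a-E_n|=|E_c-E_b|$ is bounded independently of $n$. By (d) this forces $a=n$, and then $c=b$. Hence $\mathsf e_{nb}\in\mathfrak a$ for all large $n$.

Call a level $m$ \emph{linked} if $\mathsf e_{nm}\in\mathfrak a$ for all large $n$. All high levels are linked, since $\mathsf e_{nm}=[\mathsf e_{nb},\mathsf e_{mb}^\dagger]$. If $m+1$ is linked then so is $m$, since $[\mathsf e_{n,m+1},Y_m]=\mathsf e_{nm}$ for large $n$. So every level is linked, and $\mathsf e_{ac}=[\mathsf e_{na}^\dagger,\mathsf e_{nc}]\in\mathfrak a$ whenever $a\ne c$.

The anti-Hermitian elements of $\mathfrak a$ are those of $\mathfrak l$. It follows that, for every $N$, $G$ contains $SU(N)$ acting on $\mathcal H_N$ and trivially on its complement. The union of these groups is strongly dense, so $G$ is the whole unitary group.

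Finally, take $J=F+P_-^{-\tau}+P_+^{\tau}$ with $P_\pm\in\B_\eta$. Let $S[P_-]$ approximate $U_F(t_-,-\infty)^{-1}g_-$, and let $S[P_+]$ approximate $g_+U_F(\infty,t_+)^{-1}$. To prescribe $S[J]$, let $S[P_+]$ approximate $g_+g_-^{-1}U_F(\infty,t_-)^{-1}$ instead. Then \eqref{E:comp} gives Result~\ref{R2}.

\subsection{Discussion}

We can now compare cases (A) and (B) in the full dynamics. Let $u$ be any continuous pulse on $[t_-,t_+]$, for instance a resonant one. Choose $F\in\B$ within $\eta$ of $u$ on the window, and apply Result~\ref{R1} with $g_-=1$. By \eqref{E:cont},
\begin{equation}
\|U_J(t,-\infty)-U_u(t,t_-)\|\le2\eta\|V\|(t_+-t_-),\qquad t_-\le t\le t_+ .
\end{equation}
Although the system has been driven since the infinite past, it follows the true resonant trajectory throughout the window, including complete Rabi oscillations.

The second target is still free. The choice $S[J]=1$ gives case (A) exactly, and extends the temporary excitation found in \cite{KP} from small amplitudes to transitions of order one. The choice $U_J(\infty,t_+)=1$ gives case (B): both lobes act as the identity, and the system keeps what the superoscillations did to it. The two drives differ by less than $2\eta$ at all times. For $H_0=\omega\sigma_z/2$ and $V=\sigma_x$ we have $K=SU(2)$, and the targets $S[J]=1$ and $S[J]=-\i\sigma_x$ give the example in the introduction.

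Result~\ref{R1} allows degeneracies, so it applies to direct sums. A single drive can therefore have inert lobes for any finite collection of different $n$-level systems at once. For anharmonic oscillators, Result~\ref{R2} and \eqref{E:cont} give both cases to arbitrary accuracy on any finite set of initial states.

In all of these drives the resonant Fourier amplitude of the lobes still cancels that of the window, whenever the resonance lies outside the band. This cancellation only controls the first term of the Dyson series. The net energy is delivered by the higher terms.

\section{Epilogue: What remains of the perturbative picture}\label{S:epi}

\subsection{Drives of small area}

The correction $J-F$ is small in amplitude, but its area $\|J-F\|_1$ may be large. Some lower bound on the total area is unavoidable. Take an $n$-level system, $B=(-\Omega,\Omega)$ and two levels with $\omega=|E_a-E_b|>0$. The rule \eqref{E:sel} holds here too, and removes all orders below $k=\lfloor\omega/\Omega\rfloor+1$. Bounding the Duhamel remainder at order $k$ gives
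\begin{equation}
|\langle a|S[J]|b\rangle|\le\frac{(\|V\|\,\|J\|_1)^k}{k!}.
\end{equation}
So the return to the initial level found in \cite{KP} is accurate as long as $\|V\|\,\|J\|_1\ll\omega/\Omega$ and $\Omega\ll\omega$, with the lobes included in the area. A complete transfer requires $\|V\|\,\|J\|_1>\omega/(\e\Omega)$.

\subsection{The harmonic exception}

For a harmonic oscillator of frequency $\omega$, the operator $S[J]$ is a phase times a displacement proportional to $\tilde J(\omega)$. It is a pure phase when $\Omega\le\omega$ \cite{KP}. Our criterion agrees with this: for $m=0$ one finds $\rho(\lambda)=\lambda/\sqrt{2\omega}$, whose higher derivatives all vanish.

Adding $\kappa q^4$, with any $\kappa>0$, makes $\rho$ bounded. This settles the question raised in \cite{KP} of whether the late-time amplitude $c_1=\langle1|S[J]|0\rangle$ of the quartic oscillator can be nonzero. By Sec.~\ref{S:osc} and polarisation, for every $\Omega>0$ there are $k$ and a real $P\in\B$ with $\langle1|S_k[P,\dots,P]|0\rangle\ne0$. By \eqref{E:dyson}, $\langle1|S[\epsilon P]|0\rangle\ne0$ for all small $\epsilon\ne0$.

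In fact, return to the ground state is exceptional for every potential in Result~\ref{R2}. The drives with $|\langle0|S[F]|0\rangle|=1$ form a closed subset of $\B$ in the $L^1$ norm, by \eqref{E:cont}. For any such $F$, \eqref{E:comp} shows that $F+\epsilon P^\tau$ has $c_1\ne0$ for small $\epsilon$ and a large recurrence time $\tau$. That subset is therefore nowhere dense.

\section{Prospects and open questions}\label{S:out}

We have found that confining a drive to a frequency band does not restrict its net effect on an $n$-level system, apart from phases. For anharmonic polynomial oscillators, a bandlimit does not restrict which unitaries can be approximated. In both settings this remains true when a superoscillating stretch is prescribed in advance, and the actions of the two lobes can be chosen independently.

These are existence results for closed systems under a classical force. The corrections depend on the system, and we have not bounded their duration or energy from above. Finding the least duration and energy as functions of $\omega/\Omega$ is the natural next problem. It would determine whether the effect fits within realistic coherence times, and could be compared with the information-theoretic bounds of \cite{lloyd}. We have not treated the dissipative route to case (B) proposed in \cite{KP,four}, nor the back-reaction on the wave. It would also be useful to know whether one drive can have nearly inert lobes for a continuous range of transition frequencies, since superoscillations could then probe a transition whose frequency is not known beforehand.

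\end{document}
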